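# Local Limit Theorems and Binomial Approximation for U-Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gnedenko's theorem says when the central limit theorem for sums of i.i.d. integer variables holds for point probabilities. We prove the corresponding criterion for integer valued U-statistics of any order, and for more general sums of dissociated variables, provided that the projections of the kernel have large enough rank. The local limit theorem then holds if and only if the sum is asymptotically uniform modulo every integer and its linear projection is not a non-constant lattice variable. For order two, second moments suffice. Under Cramér's condition, stronger moment and rank assumptions and a weak smoothness condition, a symmetric Binomial distribution approximates the sum in total variation at the Berry–Esseen rate. We apply the results to subgraph counts in inhomogeneous random graphs and to cliques in dense random geometric graphs.

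## 1. Introduction

For independent integer summands, the obstructions to a local limit theorem are well understood. Gnedenko (1948) settled the identically distributed case, and Prokhorov (1954) identified the role of asymptotic uniformity modulo every integer. For locally dependent summands, Röllin (2008) used Stein's method to bound the total variation and local distances to a symmetric Binomial distribution. These bounds involve the smoothness of the sum, which is then verified by finding conditionally independent blocks. Related approaches are due to Penrose and Peres (2011) and Röllin and Ross (2015).

This paper treats U-statistics, the basic example of local dependence with large neighbourhoods. A non-degenerate U-statistic of order $d$ has standard deviation of order $n^{d-1/2}$, although it is built from only $n$ independent variables. The Stein bounds then require a smoothness of $o(n^{1-d})$, whereas independent blocks give $O(n^{-1/2})$. Under a rank condition, we show that there are exactly two obstructions to the local limit theorem. One is the classical congruence obstruction. The other occurs when the linear Hoeffding projection lies on a lattice, whatever its span. Degenerate statistics, with non-normal limits, are included.

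Earlier results at this scale concern particular models. For subgraph counts in $G(n,p)$, local limit theorems were proved by Gilmer and Kopparty (2016), Berkowitz (2018) and Sah and Sawhney (2022) when $p$ is fixed. Sparse cliques were treated by Araújo and Mattos (2023) and Cohen Antonir, Hoshen and Zhukovskii (2026). For edge counts of random subsets of Ramsey graphs, Kwan, Sah, Sauermann and Sawhney (2023) determined point probabilities up to constant factors. They also found the two-scale behaviour that underlies our second obstruction. Jin, Kwan, Sauermann and Wang (2025) study upper bounds on point probabilities under rank conditions. We know of no previous criterion for general lattice U-statistics, even of order two.

The proofs use the circle method, with a rank condition in the spirit of Birch (1962). The treatment of different frequency ranges by different orders of decoupling follows Berkowitz and Sah and Sawhney. The main additional difficulty is that, for a general kernel, the characteristic function may decay arbitrarily slowly at rational points. Every Hoeffding projection must therefore be analysed near every rational with small denominator. We do this with an exponential sum bound of the type proved by Bourgain (2005), with polynomial dependence on the modulus.

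Section 2 proves this bound, together with a lemma on asymptotic independence. The main results are in Section 3 and the applications in Section 4. Technical lemmas are collected in Section 5.

### 1.1 Notation

Write $[n]=\{1,\dots,n\}$, $e(x)=\exp(2\pi i x)$ and $\nu(x)=\sin^2\pi x$. For integers $v_j$,
$$\nu\Bigl(\sum v_jx_j\Bigr)\le\Bigl(\sum v_j^2\Bigr)\sum\nu(x_j),\qquad\text{and}\qquad \nu(x)\ge4x^2\ \text{ for }|x|\le\tfrac12. \tag{1.1}$$
For independent random variables $x_i\in[0,1]$ and $0\le\gamma\le1$,
$$\mathbb E\exp\Bigl(-\gamma\sum x_i\Bigr)\le\exp\Bigl(-\frac\gamma2\sum\mathbb Ex_i\Bigr). \tag{1.2}$$

For distributions on $\mathbb Z$, $d_{\rm TV}$ is the total variation metric and $d_{\rm loc}$ is the largest difference of point probabilities. As in Röllin (2008), $D^l(W)$ is the variation norm of $\mathcal L(W)*(\delta_1-\delta_0)^{*l}$. The letters $C,c$ denote positive constants which may depend on the kernel, but not on $n$ or on the frequency. We take $n$ to be large throughout.

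A *tensor* of order $k\ge2$ is a $k$-linear form on finite dimensional spaces. Its *partition rank* is the least number of products
$$T_1(x_j:j\in S)\,T_2(x_j:j\notin S),\qquad\emptyset\ne S\subsetneq[k],$$
with multilinear factors, that add up to it. For $k=2$ this is the matrix rank.

### 1.2 Basic setup

Fix $d\ge2$. Let $X_A$, for $A\subset\mathbb N$ with $1\le|A|\le d$, be independent and uniform on $[0,1]$. For $I=\{i_1,\dots,i_d\}$ put
$$\xi_I=h\bigl(X_{\{i_j:\,j\in B\}}:\emptyset\ne B\subset[d]\bigr),\qquad W=\sum_{I\subset[n],\,|I|=d}\xi_I .$$
The kernel $h$ is measurable and integer valued, and $\xi_I$ must not depend on the enumeration of $I$. Ordinary U-statistics are the case in which only the $X_{\{i\}}$ appear. Assume that $0<\operatorname{Var}\xi_I<\infty$, and write
$$\mu=\mathbb EW,\quad\sigma^2=\operatorname{Var}W,\quad Z_n=\frac{W-\mu}\sigma,\quad z_x=\frac{x-\mu}\sigma,\quad\varphi(t)=\mathbb Ee(tW).$$

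Let $\mathcal F_S=\sigma(X_A:A\subset S)$. For $S\subset I$ define
$$\eta_S=\mathbb E[\xi_I\mid\mathcal F_S],\qquad h_S=\sum_{T\subset S}(-1)^{|S\setminus T|}\eta_T .$$
Then $\mathbb E[h_S\mid\mathcal F_T]=0$ unless $S\subset T$, and
$$W-\mu=\sum_{k=1}^dn_k\sum_{S\subset[n],\,|S|=k}h_S,\qquad n_k=\binom{n-k}{d-k}. \tag{1.3}$$
If $\kappa$ is the least $k\ge 1$ with $h_{[k]}\ne0$, then $\sigma\asymp n^{d-\kappa/2}$. The *linear projection* is $g=h_{\{1\}}$. We call it *lattice* if it is non-constant and concentrated on a set $a+b\mathbb Z$ with $a,b\in\mathbb R$. In particular, $g=0$ is not lattice.

If $\kappa=1$, then $Z_n$ is asymptotically standard normal. We shall also use the following result of Janson and Nowicki (1991): for independent standard normal $N_j$ and some square summable $(\lambda_j)$,
$$n^{-1}\sum_{S\subset[n],\,|S|=2}h_S\ \Longrightarrow\ \lambda_0N_0+\sum_{j\ge1}\lambda_j(N_j^2-1). \tag{1.4}$$

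For $2\le k\le d$ and disjoint finite sets $V_1,\dots,V_k\subset\mathbb N$, consider the random tensor with coefficients $\eta_{\{v_1,\dots,v_k\}}$, $v_j\in V_j$. Let $\mathrm{rk}_k$ be the supremum of the partition ranks which such tensors attain with positive probability. For $k=d$ the coefficients are integers, and reduction modulo a prime $p$ defines $\mathrm{rk}_d(p)$ in the same way. For an ordinary U-statistic of order two, $\mathrm{rk}_2$ is the rank of the integral operator with kernel $h$.

*Assumptions U:* $\mathbb E|\xi_I|^{d2^{d-2}}<\infty$; $\mathrm{rk}_k\ge R_d$ for $\max(\kappa,2)\le k\le d$, where $R_d$ is a sufficiently large constant depending only on $d$; and $Z_n$ converges in distribution to some $Z$.

The last requirement is automatic for ordinary U-statistics, and whenever $\kappa\le2$. Thus for $d=2$ we ask only for a second moment and a rank exceeding an absolute constant.

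## 2. Polynomials of independent random variables

Let $u_1,u_2,\dots$ be finitely many independent random elements. A *polynomial of degree at most $D$* is a finite sum of functions, each depending on at most $D$ of them. It is *integral* if these functions can be chosen integer valued. For variables in $\{0,1\}$, an integral polynomial is a multilinear polynomial with integer coefficients.

The first lemma says that a polynomial phase modulo $q$ cannot cancel a real linear phase. Bourgain (2005) and Green, Roy and Straubing (2005) obtain such bounds for fixed $q$ by taking $q$-th powers. We use instead the symmetrization of two copies, as in Bentkus and Götze (1999), $O(\log q)$ times.

**Lemma 2.1.** *For each $D$ there is $b_0\ge D$ with the following property. Let $q\ge1$, $Q=(2q)^D$ and $\gamma=(2q)^{-b_0}$. Let $P$ be an integral polynomial of degree at most $D$, let $\theta_i$ be real functions, and put*
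$$w=\sum_i\mathbb E\,\nu\bigl(Q\theta_i(u_i)-Q\theta_i(u_i')\bigr),$$
*where $u_i'$ is an independent copy of $u_i$. If $\Psi$ is a polynomial of degree at most $L$ with square integrable terms, then*
$$\Bigl|\mathbb E\,\Psi\,e\Bigl(P/q+\sum\theta_i(u_i)\Bigr)\Bigr|\le2^{L/2}\|\Psi\|_2\exp(-\gamma w).$$

*Proof.* We begin with uniform bits $\varepsilon_i$ and real numbers $\theta_i$. Put $Q_0=1$, and let $Q_D=2Q_{D-1}$ for even $D$ and $Q_D=qQ_{D-1}$ for odd $D$. With $\gamma_D=\frac12(2q)^{-8D}$, we claim that
$$\Bigl|\mathbb E\,e\Bigl(P(\varepsilon)/q+\sum\theta_i\varepsilon_i\Bigr)\Bigr|\le\exp\Bigl(-\gamma_D\sum\nu(Q_D\theta_i)\Bigr). \tag{2.1}$$
For $D=0$ this follows from $|\cos\pi\theta|\le\exp(-\nu(\theta)/2)$.

For the induction step, put $w(S)=\sum_{i\in S}\nu(Q_D\theta_i)$. Let $P_S$ consist of the monomials of $P$ that have degree $D$ and all their variables in $S$. Define
$$N_j(S)=\max_{P'}\Bigl|\mathbb E\,e\Bigl((jP_S+P')/q+j\sum_{i\in S}\theta_i\varepsilon_i\Bigr)\Bigr|,$$
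where $P'$ ranges over integral polynomials of degree less than $D$ in $\varepsilon_S$. Conditioning shows that $N_1(S)\le N_1(T)$ for $T\subset S$.

Two independent uniform points of $\{0,1\}^S$ differ on a uniformly random set $T\subset S$. Hence, for any functions $f_1,f_2$,
$$\mathbb Ef_1\,\overline{\mathbb Ef_2}=\mathbb E_T\,\mathbb E\,f_1(\varepsilon_T,\varepsilon_{S\setminus T})\,\overline{f_2(1-\varepsilon_T,\varepsilon_{S\setminus T})}.$$
Replacing $\varepsilon_T$ by $1-\varepsilon_T$ multiplies the terms of degree $D$ in $\varepsilon_T$ by $(-1)^D$, and reverses the linear phase.

If $D$ is even, take both $f_1$ and $f_2$ to attain $N_1(S)$. The terms of degree $D$ cancel and the linear phase doubles. Induction and (1.2) give
$$N_1(S)^2\le\mathbb E_T\exp(-\gamma_{D-1}w(T))\le\exp(-\gamma_{D-1}w(S)/4),$$
which proves (2.1).

If $D$ is odd, the same identity gives $N_j(S)N_l(S)\le\mathbb E_TN_{j+l}(T)$. Put $M_j=\min(N_1,N_j)$. For $l\in\{1,j\}$,
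$$M_j(S)^3\le\mathbb E_T\bigl[N_1(T)N_{j+l}(T)\bigr]\le\mathbb E_TM_{j+l}(T).$$
By (1.2), a bound $M_{j+l}\le\exp(-\gamma'w)$ on all sets, with $\gamma'\le1$, therefore implies $M_j\le\exp(-\gamma'w/12)$ on all sets. Since $qP_S/q$ is an integer, induction gives $M_q\le\exp(-\gamma_{D-1}w)$. One can pass from $1$ to $q$ in at most $2\log_2q$ steps $j\mapsto j+1$ or $j\mapsto2j$. As $12^{2\log_2q}\le q^8$, (2.1) follows.

For general variables, write $u_i=u_i^{\varepsilon_i}$ with independent copies $u_i^0,u_i^1$, and apply (2.1) conditionally on these copies. Since $Q_D$ divides $Q$, (1.1) and (1.2) prove the lemma for $\Psi=1$, with an exponent $\gamma'\le\frac12$ which is a fixed negative power of $2q$.

Finally, let $f=\sum_Sf_S$ be the Hoeffding decomposition of $f=e(P/q+\sum\theta_i(u_i))$. Let $T$ be a uniformly random set of indices. Applying the case $\Psi=1$ conditionally on $u_{T^c}$, and then (1.2), we obtain
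$$\sum_S2^{-|S|}\|f_S\|_2^2=\mathbb E_T\bigl\|\mathbb E[f\mid u_{T^c}]\bigr\|_2^2\le\exp(-\gamma'w/2).$$
Only the $f_S$ with $|S|\le L$ contribute to $\mathbb E\Psi f$, so the Cauchy–Schwarz inequality completes the proof. ∎

The second lemma separates congruences from macroscopic fluctuations. For $q=2$ and uniform bits, a stronger form of its first step is due to Chattopadhyay, Hatami, Hosseini and Lovett (2019). Our argument uses Bourgain's $q$-th power. Write $\mathbb E_i$ for integration over $u_i$.

**Lemma 2.2.** *Fix $q$ and $D$. On a sequence of product spaces, let $P$ be integral polynomials of degree at most $D$, and let $F$ be bounded functions. Suppose that $\alpha_i=\|F-\mathbb E_iF\|_4$ satisfies $\sum\alpha_i^2=O(1)$ and $\max\alpha_i\to0$. Then, with $\omega=e(P/q)$,*
$$\mathbb E[\omega F]-\mathbb E\omega\,\mathbb EF\to0.$$

*Proof.* We may assume $q\ge2$. First let the variables be bits with means $p_i$, where $\max|p_i-\frac12|\to0$. Put
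$$c_i=\frac{\partial}{\partial p_i}\mathbb E\omega=\frac{\mathbb E[\omega(\varepsilon_i-p_i)]}{p_i(1-p_i)}.$$
Bessel's inequality gives $\sum|c_i|^2=O(1)$. We claim that, for real vectors $b$,
$$\|b\|_2=O(1),\quad\|b\|_\infty\to0\quad\Longrightarrow\quad\sum b_ic_i\to0. \tag{2.2}$$
As this concerns arbitrary sequences, it is uniform in $P$. We use induction on $D$, the case $D=0$ being trivial.

Take $q$ independent copies of the bits, and let $\Omega$ be the product of the corresponding copies of $\omega$. Let $\psi_i=p_i^{-q}$ if all copies of bit $i$ equal $1$, let $\psi_i=-(1-p_i)^{-q}$ if they all equal $0$, and let $\psi_i=0$ otherwise. Then
$$\mathbb E[\Omega\psi_i]=(\mathbb E\omega+(1-p_i)c_i)^q-(\mathbb E\omega-p_ic_i)^q=q(\mathbb E\omega)^{q-1}c_i+O(|c_i|^2).$$
Condition on the set $T$ of coordinates at which all copies agree, and on all bits outside $T$. The common bits on $T$ are independent, with means tending uniformly to $\frac12$. For $i\in T$, $\psi_i$ is a bounded multiple of the centered common bit. Every monomial of degree $D$ in the common bits occurs $q$ times in $\Omega$, and so disappears. Induction therefore gives $\mathbb E[\Omega\sum b_i\psi_i]\to0$, whence $(\mathbb E\omega)^{q-1}\sum b_ic_i\to0$.

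Now let $M(z)$ be $\mathbb E\omega$ computed with means $p_i+zb_i$. We have shown that $(M^q)'\to0$ uniformly on $[0,1]$. By Bessel's inequality, $M'$ and $M''$ are uniformly bounded. Any subsequential $C^1$ limit of $M$ has constant $q$-th power, and hence is constant. Thus $M'(0)\to0$, which is (2.2).

For the general case, the Hoeffding decomposition of $F$ satisfies $\sum_S|S|\|F_S\|_2^2\le\sum\alpha_i^2$. Colour the indices independently and uniformly with colours $1,\dots,N$. The largest colour in a nonempty set $S$ is repeated with probability at most $|S|/N$. We can therefore fix a colouring for which these sets contribute $O(N^{-1/2})$ to $F$ in $L^2$. The other nonempty sets contribute $\sum_ia_i$, where
$$a_i=\mathbb E\bigl[F-\mathbb E_iF\bigm|u_i\text{ and the variables of smaller colour}\bigr].$$

Fix one colour, and write $u_i=u_i^{\varepsilon_i}$ as before for the indices of that colour. Since $\mathbb E_ia_i=0$, sums over these indices satisfy
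$$\mathbb E\Bigl[\omega\sum a_i\Bigr]=\mathbb E\Bigl[\omega\sum(2\varepsilon_i-1)b_i\Bigr],\qquad b_i=a_i(u_i^1)-a_i(u_i^0).$$
Here $\|b_i\|_4\le2\alpha_i$, so $\mathbb E\sum|b_i|^2=O(1)$ and $\max|b_i|\to0$ in probability. The expectation over $\varepsilon$ is at most $(\sum|b_i|^2)^{1/2}$ in modulus, and it tends to zero in probability by (2.2), applied to real and imaginary parts. It therefore tends to zero in $L^1$. Sum over the colours and let $N\to\infty$. ∎

## 3. Dissociated random variables

We return to the sum $W$ of Section 1.2. Call it *asymptotically uniformly distributed* (a.u.d.) if $\mathbb P[W\equiv x\bmod q]\to1/q$ for all $q$ and $x$. Let $Z^*$ be the integer nearest to $\mu+\sigma Z$.

**Theorem 3.1.** *Under Assumptions U, $Z$ has a bounded continuous density $f$, and $\sup_x\mathbb P[W=x]=O(1/\sigma)$. The following are equivalent:*

1. *$\sup_{x\in\mathbb Z}|\sigma\mathbb P[W=x]-f(z_x)|\to0$;*
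2. *$d_{\rm TV}(\mathcal L(W),\mathcal L(Z^*))\to0$;*
3. *$g$ is not lattice and $W$ is a.u.d.*

*If $\mathrm{rk}_d(p)=\infty$ for every prime $p$, then $W$ is a.u.d. Whether or not $W$ is a.u.d., if $g$ is not lattice then*
$$\lim_{N\to\infty}\limsup_{n\to\infty}\ \sup_{x\in\mathbb Z}\bigl|\sigma\mathbb P[W=x]-N!\,\mathbb P[W\equiv x\bmod N!]\,f(z_x)\bigr|=0. \tag{3.1}$$

Some rank condition is needed. For $h(x,y)=xy$ and Bernoulli variables, $W$ has atoms of order $n^{-1/2}$, while $\sigma\asymp n^{3/2}$. A condition on the top projection alone is not enough either. With independent fair bits, $\xi_{ijk}=\varepsilon_i+\varepsilon_j+\varepsilon_k+\varepsilon_{ijk}$ has $\mathrm{rk}_3=\infty$, but $W$ has atoms of order $n^{-2}$, while $\sigma\asymp n^{5/2}$. We do not classify kernels of small rank, and we have not optimized the moment condition for $d\ge3$.

Let $\mathrm{Bi}_W$ be the distribution $\mathrm{Bi}(\lceil4\sigma^2\rceil,\frac12)$ shifted by the integer $\lceil\mu-\lceil4\sigma^2\rceil/2\rceil$. If $\kappa=1$, the de Moivre–Laplace theorem shows that its point probabilities differ from $f(z_x)/\sigma$ by $O(\sigma^{-2})$ uniformly and by $O(\sigma^{-1})$ in $\ell^1$. Statement 2 is then equivalent to Binomial approximation in total variation. The next theorem gives the rate.

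**Theorem 3.2.** *Suppose that $\xi_I$ has all moments, that $\mathrm{rk}_k=\infty$ for $2\le k\le d$, and that $g$ satisfies Cramér's condition $\limsup_{|z|\to\infty}|\mathbb Ee(zg)|<1$. Suppose also that, for some $l$,*
$$\sup_{|t|\le1/2}|t|^l|\varphi(t)|=O(1/n), \tag{3.2}$$
*which holds in particular if $D^l(W)=O(1/n)$. Then*
$$d_{\rm TV}(\mathcal L(W),\mathrm{Bi}_W)\le Cn^{-1/2},\qquad d_{\rm loc}(\mathcal L(W),\mathrm{Bi}_W)\le Cn^{-1/2}\sigma^{-1}.$$

The order $D^2(W)=O(1/n)$ is what a block argument provides. Theorem 3.2 shows that it suffices even though $\sigma\asymp n^{d-1/2}$.

Both theorems rest on the following lemma, which is proved afterwards. By Dirichlet's theorem, each real $t$ can be written as
$$t=a/q+\tau,\qquad\gcd(a,q)=1,\quad1\le q\le\sqrt n,\quad|\tau|\le1/(q\sqrt n).$$
With $g'$ an independent copy of $g$, put
$$\delta=\frac1{10d},\qquad Q=(2q)^d,\qquad s_k=n_k\tau,\qquad\rho(z)=\mathbb E\nu(z(g-g'))=\tfrac12\bigl(1-|\mathbb Ee(zg)|^2\bigr).$$

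**Lemma 3.3.** *Let $M\ge1$ and $J\ge2$ be integers, and let $\mathbb E|\xi_I|^J<\infty$. There are $b$ and $R^*$, depending only on $d,M,J$, such that the following hold.*

*(a) If $\mathrm{rk}_d\ge R^*$, then $|\varphi(t)|\le Cq^{-M}$.*

*(b) If $2\le k\le d$, $\mathrm{rk}_k\ge R^*$ and $n^d|\tau|\le n^{k-1/4}$, then*
$$|\varphi(t)|\le Cq^b\bigl(1+\min(n^{d-k/2}|\tau|,n^\delta)\bigr)^{-M}+C\,\mathbf 1[k<d]\,n^{-J(1/2-\delta)/2^{k-1}}.$$

*(c) If $K=n\rho(Qs_1)\ge1$, then $|\varphi(t)|\le Cq^bK^{-M}+C(s_1^2K^{-3/4})^{J/2}$.*

*(d) If $a/q$ is fixed and $\mathrm{rk}_d(p)=\infty$ for some prime $p\mid q$, then $\varphi(a/q)\to0$.*

*Proof of Theorem 3.1.* We use (b) and (c) with $J=d2^{d-2}$ and $M=20d^2$. We then use (a) with an exponent which is sufficiently large in terms of $d$ and the resulting $b$. These choices determine $R_d$.

*A majorant for $\varphi$.* The arcs $|\tau|\le1/(q\sqrt n)$ with $q\le n^\delta$ are disjoint modulo $1$, and there are at most $n^{2\delta}$ of them. Outside them, (a) gives $|\varphi|\le Cn^{-d}$. On them, we claim that
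$$|\varphi(t)|\le Cq^{-4}G_q(\tau)+Cn^{-d}+Cn^{-d/2+d\delta}\,\mathbf 1\bigl[|\tau|\le n^{-d/2+\delta}\bigr], \tag{3.3}$$
where
$$G_q(\tau)=\begin{cases}(1+\sigma|\tau|)^{-2},&\kappa\ge2,\\ (1+|s_1|)^{-2}\bigl(1+n\rho(Qs_1)\bigr)^{-2/3},&\kappa=1.\end{cases}$$

Put $k_0=\max(\kappa,2)$. The intervals $[n^{k/2+\delta},n^{k-1/4}]$, $k_0\le k\le d$, cover every possible value of $n^d|\tau|$ above $n^{k_0/2+\delta}$. For such values, (3.3) follows from the geometric mean of (a) and (b), where we use $k=d$ whenever possible.

For smaller values, use (b) with $k=k_0$. If $\kappa\ge2$, again take the geometric mean with (a). If $\kappa=1$, the main term in (b) is at most $Cq^b(1+|s_1|)^{-M}$. Moreover, (c) and $|\varphi|\le1$ give
$$|\varphi(t)|\le Cq^b(1+s_1^2)\bigl(1+n\rho(Qs_1)\bigr)^{-3/4}.$$
The geometric mean of (a), (b) and this bound, with weights $\frac1{18},\frac1{18},\frac89$, proves (3.3).

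*Integration of the majorant.* The last two terms of (3.3) have total integral $O(n^{-d+(d+3)\delta})=O(n^{-d+1/4})=o(1/\sigma)$. We next show that
$$\sigma\int G_q\le C\quad\text{uniformly in }q, \tag{3.4}$$
and that, if $g$ is not lattice, then for each fixed $q$
$$\lim_{L\to\infty}\limsup_{n\to\infty}\ \sigma\int_{|\tau|>L/\sigma}G_q=0. \tag{3.5}$$

Both are clear for $\kappa\ge2$, so let $\kappa=1$. Then $\sigma\,d\tau\asymp\sqrt n\,ds_1$. The function $\sqrt\rho$ is even and subadditive, and $\rho(z)\ge cz^2$ for $|z|\le c_0$. If $z_0$ minimizes $\rho$ on a closed interval of length $c_0$, then on that interval
$$c|z-z_0|\le\sqrt{\rho(z-z_0)}\le2\sqrt{\rho(z)}.$$
Consequently $(1+n\rho(Qs))^{-2/3}$ has integral at most $Cn^{-1/2}$ over every unit interval, uniformly in $Q$. This proves (3.4), and shows that $|s_1|>S$ contributes $O(1/S)$. If $g$ is not lattice, $\rho$ vanishes only at zero, so $\rho(Qs)\ge c_{q,S}\,s^2$ for $|s|\le S$. This gives (3.5).

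We have now shown that $\sigma\int_{-1/2}^{1/2}|\varphi|\le C$. Fourier inversion gives the bound on point probabilities. By Fatou's lemma, $\chi(u)=\mathbb Ee(uZ)$ is integrable, so $f$ exists and is bounded and uniformly continuous.

*The contribution of a rational point.* For fixed $a/q$ and $u$, we claim that
$$\mathbb E[e(aW/q)\,e(uZ_n)]=\varphi(a/q)\chi(u)+o(1). \tag{3.6}$$
By (1.3), $Z_n$ is approximated in $L^2$, as closely as we wish for large $n$, by
$$Z_n'=cn^{-\kappa/2}\sum_{|S|=\kappa}h'_S,$$
where the $h'_S$ are the projections of a bounded truncation of $h$. By Lemma 5.3, resampling $X_A$ changes $Z_n'$ by $O(n^{-|A|/2})$ in $L^4$. Also, $W$ is an integral polynomial of degree less than $2^d$ in the $X_A$. Lemma 2.2 with $F=e(uZ_n')$ now proves (3.6).

Suppose that $g$ is not lattice. Fourier inversion and (3.3)–(3.6) give, for fixed $N$ and uniformly in $x$,
$$\sigma\mathbb P[W=x]=f(z_x)\sum_{q\le N}\ \sum_{\substack{a\bmod q\\ \gcd(a,q)=1}}\varphi(a/q)\,e(-ax/q)+O(N^{-2})+o(1).$$
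The same double sum, taken over $q\mid N!$, equals $N!\,\mathbb P[W\equiv x\bmod N!]$. By (a), the two sums differ by $O(N^{-2})$. This proves (3.1), and hence that 3 implies 1.

*Necessity.* Statement 1 implies 2, by uniform continuity of $f$ and tightness. Now assume 2. Since
$$d_{\rm TV}(\mathcal L(Z^*),\mathcal L(Z^*+1))\le\int|f(z)-f(z+1/\sigma)|\,dz\to0,$$
$W$ is a.u.d. Furthermore, $|\varphi(t)|\le|\chi(\sigma t)|+\pi|t|+o(1)$ uniformly in $t$. Thus $\varphi(t_n)\to0$ whenever $t_n\to0$ and $\sigma t_n\to\infty$.

If $g$ were lattice with span $\ell$, this would apply to $t_n=1/(\ell n_1)$. At this frequency, the term $k=1$ of (1.3) contributes a constant phase, and the terms $k\ge3$ tend to zero in $L^2$. Also $t_nn_2=(d-1)/(\ell(n-1))$. The limit in (1.4) is infinitely divisible, so its characteristic function has no zeros. Hence $|\varphi(t_n)|$ has a positive limit, a contradiction.

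The assertion about $\mathrm{rk}_d(p)$ follows from (d). ∎

*Proof of Theorem 3.2.* Here $\kappa=1$, and $J$ and $M$ in Lemma 3.3 are arbitrary. We first show that, for every $M$,
$$|\varphi(t)|\le C_Mq^{-M}(1+\sigma|\tau|)^{-M}. \tag{3.7}$$
By (a), it suffices to prove this with some power $q^b$ in place of $q^{-M}$. For $n^d|\tau|\ge n^{1+\delta}$, use (b) and the covering from the previous proof. Otherwise $|s_1|\le n^\delta$, and we may assume that $\sigma|\tau|\asymp\sqrt n|s_1|$ is large. Cramér's condition gives $K\ge cn\min(s_1^2,1)$. Thus $K\ge\sigma|\tau|$ and $s_1^2K^{-3/4}\le Cn^{-1/2}$, and (c) applies.

For $q\ge2$, (3.2) also gives $|\varphi(t)|\le Cq^l/n$. A weighted geometric mean with (3.7) bounds $|\varphi(t)|$ by $Cn^{-3/4}q^{-4}(1+\sigma|\tau|)^{-2}$. Using (3.7) itself for $q=1$, we find
$$\sigma\int_{n^\delta/\sigma\le|t|\le1/2}|\varphi(t)|\,dt=O(n^{-3/4}). \tag{3.8}$$

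Write $Z_n=L+\Gamma$, where $L=\sum_ih_{\{i\}}/(\sqrt n\,\|g\|_2)$. By (1.3) and Lemma 5.3, $\|\Gamma\|_p=O(n^{-1/2})$ for every $p$. Apply Lemma 2.1 with $D=0$ and $q=1$, taking $\Psi$ to be the conditional expectation of $L^i\Gamma^j$ given the $X_{\{v\}}$. This yields
$$|\mathbb E\,L^i\Gamma^je(uL)|\le Cn^{-j/2}\exp(-cu^2),\qquad|u|\le2n^\delta.$$
Now use $e(u\Gamma)=1+2\pi iu\Gamma+O(u^2\Gamma^2)$. It follows that $\mathbb Ee(uZ_n)-\mathbb Ee(uL)$ and its first two derivatives are $O(n^{-1/2}(1+|u|)^{-2})$ in this range. The same bounds hold for $\mathbb Ee(uL)-\exp(-2\pi^2u^2)$, by the classical estimate for i.i.d. sums (Bhattacharya and Rao 1976, Section 9).

Insert a smooth cutoff at scale $n^\delta$ in the inversion formula, and integrate by parts twice. Together with (3.8), this gives
$$|\sigma\mathbb P[W=x]-f(z_x)|\le\frac{Cn^{-1/2}}{1+z_x^2}+Cn^{-3/4}.$$
The bound for $d_{\rm loc}$ follows. For $d_{\rm TV}$, sum over $|z_x|\le n^{1/4}$ and bound the tails by Chebyshev's inequality. ∎

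To prove Lemma 3.3, we compare $W$ with tensors of fixed size. Call $Y$ *symmetric Poisson with parameter $\lambda$* if it is the difference of two independent $\mathrm{Po}(\lambda/4)$ variables, so that $\mathbb Ee(\theta Y)=\exp(-\lambda\nu(\theta))$. For a tensor $T$, put
$$\beta(T,\lambda)=\mathbb E\,e\bigl(T(Y_1,\dots,Y_k)\bigr),$$
where the coordinates of the vectors $Y_j$ are independent variables of this kind. Integrating over one $Y_j$ shows that this expectation is non-negative, and can only increase when the parameter of that vector is lowered.

*Proof of Lemma 3.3.*

*Step 1: Decoupling.* Construct the variables $X_A$ on the vertex set $[n]\times[r]$, where $r$ is a constant chosen below. We call $\{i\}\times[r]$ the $i$-th *slot*. Let $u_1,\dots,u_n$ be uniform on $[r]$, independent of each other and of the $X_A$. We may realize $W$ as the sum over the $d$-subsets of the selected vertices $(i,u_i)$.

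Take disjoint sets $B_1,\dots,B_k\subset[n]$ of size $m$. For a function of the $u_i$, let $\Delta_j$ subtract its value with $u_i$, $i\in B_j$, replaced by independent copies $u_i'$. Let $\mathbb E^*$ denote integration over $u_i$, $i\in B_k$. Applying the Cauchy–Schwarz inequality $k-1$ times,
$$|\varphi(t)|^{2^{k-1}}\le\mathbb E\bigl|\mathbb E^*e(t\Delta_1\cdots\Delta_{k-1}W)\bigr|.$$
Here $a\Delta_1\cdots\Delta_{k-1}W$ is an integral polynomial of degree at most $d$ in the variables of $B_k$.

Let $\mathcal H$ be the $k$-linear form with coefficients $h_{\{v_1,\dots,v_k\}}$, $v_j\in B_j\times[r]$, and put
$$y_j=\sum_{i\in B_j}\bigl(\delta_{(i,u_i)}-\delta_{(i,u_i')}\bigr).$$
In (1.3), the terms that miss one of $B_1,\dots,B_{k-1}$ cancel, and those that miss $B_k$ are constant under $\mathbb E^*$. Therefore
$$\tau\Delta_1\cdots\Delta_{k-1}W=\text{const}+\sum_{i\in B_k}\theta_i(u_i)+\Gamma,\qquad\theta_i(u)=s_k\mathcal H(y_1,\dots,y_{k-1},\delta_{(i,u)}).$$
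The remainder $\Gamma$ comes from sets of size $l>k$ that meet every $B_j$. There are at most $m^kn^{l-k}$ such sets of size $l$. Hence $\Gamma=0$ if $k=d$, and in general Lemma 5.3 gives $\|\Gamma\|_J\le C|s_k|m^{k/2}n^{-1/2}$.

Write $e(\Gamma)=\Psi+O(|\Gamma|^J)$, where $\Psi$ is the Taylor polynomial of degree $J-1$. For polynomials of bounded degree in independent uniform variables on $[r]$, every $L^p$ norm is at most a constant times the $L^2$ norm (O'Donnell 2014, Theorem 10.21). Thus $\mathbb E^*|\Psi|^2\le C$ whenever $\mathbb E^*|\Gamma|^J\le1$. Use Lemma 2.1 with $D=d$ in that case, and the trivial bound otherwise. With $\gamma$ and $w$ as in that lemma, where $w$ is now random,
$$|\varphi(t)|^{2^{k-1}}\le C\,\mathbb E\exp(-\gamma w)+C\,\mathbf 1[k<d]\bigl(|s_k|m^{k/2}n^{-1/2}\bigr)^J. \tag{3.9}$$

*Step 2: Proof of (c).* Take $k=1$, $r=2$ and $m=\lceil nK^{-3/4}\rceil$. Since $1\le K\le n$, we have $m\le\min(n,2nK^{-3/4})$. Now $w$ is a sum of $m$ independent variables in $[0,1]$, each with mean $K/(2n)$. By (1.2),
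$$\mathbb E\exp(-\gamma w)\le\exp(-\gamma K^{1/4}/4)\le C\gamma^{-4M}K^{-M},$$
and (3.9) gives (c).

*Step 3: Reduction to a tensor of fixed size.* Let $k\ge2$. For each $j\le k$, fix a finite list of vectors $v_{j,\alpha}\in\mathbb Z^r$ with coordinate sum zero. For $i\in B_j$, denote their copies in slot $i$ by $v^i_\alpha$. Each $\mathbf i=(i_1,\dots,i_k)\in B_1\times\dots\times B_k$ defines a tensor $T_{\mathbf i}$ with coefficients $\mathcal H(v^{i_1}_{\alpha_1},\dots,v^{i_k}_{\alpha_k})$. Let $\mathcal G$ be a set of tensors with $\mathbb P[T_{\mathbf i}\in\mathcal G]=2\pi_0>0$. We claim that
$$\mathbb E\exp(-\gamma w)\le\sup_{T\in\mathcal G}\beta(Qs_kT,c\gamma m)+C\exp(-cm), \tag{3.10}$$
and, if $k=d$, that
$$|\varphi(t)|^{2^d}\le\sup_{T\in\mathcal G}\beta(tT,cn)+C\exp(-cn). \tag{3.11}$$

Condition on the $X_A$. By (1.1), every linear form $\ell$ on $\mathbb R^r$ satisfies
$$\sum_\alpha\nu(\ell(v_{j,\alpha}))\le C\,\mathbb E\nu(\ell(\delta_u-\delta_{u'})),$$
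where $u,u'$ are independent and uniform on $[r]$. Put $\tilde Y_j=\sum_{i\in B_j}\sum_\alpha Y_{i,\alpha}v^i_\alpha$, with independent symmetric Poisson coefficients of parameter $\lambda$. For $\lambda=c\gamma$, the last inequality gives
$$\exp(-\gamma w)\le\mathbb E_{\tilde Y_k}e\bigl(Qs_k\mathcal H(y_1,\dots,y_{k-1},\tilde Y_k)\bigr).$$
For any $\lambda\le c$ and any linear form $\ell$, it also gives
$$0\le\mathbb Ee(\ell(y_j))=\prod_{i\in B_j}\Bigl(1-2\,\mathbb E\nu\bigl(\ell(\delta_{(i,u)}-\delta_{(i,u')})\bigr)\Bigr)\le\mathbb Ee(\ell(\tilde Y_j)).$$
We may therefore replace the $y_j$ by the $\tilde Y_j$, one at a time. For (3.11), take $m=\lfloor n/d\rfloor$ and $\lambda=c$, and start from $|\varphi(t)|^{2^d}\le\mathbb Ee(t\mathcal H(y_1,\dots,y_d))$. In both cases it remains to bound
$$\mathbb E\,e\bigl(z\mathcal H(\tilde Y_1,\dots,\tilde Y_k)\bigr),\qquad z=Qs_k\ \text{ or }\ z=t. \tag{3.12}$$

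Call $\mathbf i$ good if $T_{\mathbf i}\in\mathcal G$. The tuples split into $m^{k-1}$ families, each consisting of $m$ tuples with disjoint slots. Within a family the tensors are independent. By Hoeffding's inequality and a union bound, at least a fraction $\pi_0$ of all tuples is good, except with probability $C\exp(-cm)$.

On this event, let $B'\subset B_k$ consist of the slots for which at least a fraction $\pi_0/2$ of the tuples through them is good. Then $|B'|\ge\pi_0m/2$. Integrating (3.12) over $\tilde Y_k$ produces $\exp(-\lambda\sum_{i\in B_k}x_i)$ with $x_i\ge0$, and by the inequality of arithmetic and geometric means,
$$\exp\Bigl(-\lambda\sum_{i\in B_k}x_i\Bigr)\le\frac1{|B'|}\sum_{i\in B'}\exp(-\lambda|B'|x_i).$$
Thus, for some $i\in B'$, (3.12) does not decrease if $\tilde Y_k$ is supported on slot $i$ alone and has parameter $\lambda\pi_0m/2$. Repeat this for $B_{k-1},\dots,B_1$, halving the fraction each time. We arrive at a good tuple $\mathbf i$ and the bound $\beta(zT_{\mathbf i},2^{-k}\pi_0\lambda m)$. This proves (3.10) and (3.11).

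*Step 4: Proof of (b).* On vectors with coordinate sum zero, the forms with coefficients $h_S$ and $\eta_S$ agree. Restriction to such vectors lowers the partition rank by at most $k$. Given $R$, Lemma 5.1 therefore shows that, for sufficiently large $R^*$ and a suitable $r$, the restricted form on $k$ slots is $R$-free with positive probability. The witnessing vectors can be chosen rational, and hence integral. There are only countably many choices, so one deterministic choice works with positive probability. We can thus take $\mathcal G$ to consist of the tensors whose flattening has all singular values in a fixed compact subset of $(0,\infty)$.

We may assume that $n^{d-k/2}|\tau|\ge1$. Put $R=2^kkM$ and
$$m=\min\bigl(\lfloor n/k\rfloor,\lfloor(n^\delta/|s_k|)^{2/k}\rfloor\bigr),\qquad K'=|s_k|m^{k/2}\asymp\min(n^{d-k/2}|\tau|,n^\delta).$$
Since $|s_k|\le n^{-1/4}$, we have $m\ge n^{5\delta}\ge K'^5$. Let $\lambda=c\gamma m$, with $c\le1$ as in (3.10), and let $K=Q|s_k|\lambda^{k/2}$. As $\gamma\le1/Q$, we have $c\gamma^dK'\le K\le K'$.

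If $K<1$ or $K>\lambda^{1/4}$, these inequalities give $K'\le C\gamma^{-d}$, and (b) is trivial for large enough $b$. Otherwise Lemma 5.2(a) bounds (3.10) by $CK^{-R/(2k)}$. Inserting this in (3.9) proves (b).

*Step 5: Proof of (a) and (d).* For $k=d$ the tensors in Step 4 are integral, so $\mathcal G$ may consist of a single tensor. An integer change of the vectors in the last slot turns its flattening into $N$ times the identity, with $N\ne0$. Keeping only the last-slot vectors indexed by $(\alpha,\dots,\alpha)$, we obtain
$$T(x_1,\dots,x_d)=N\sum_{\alpha=1}^Rx_{1,\alpha}\cdots x_{d,\alpha}.$$
Since $q^2\le n$ and $|\tau|\le q^{-2}$, Lemma 5.2(b) gives $\beta(tT,cn)\le\beta(tT,cq^2)\le Cq^{-R/2}$. Now (a) follows from (3.11), with $R=2^{d+1}M$.

For (d), use the vectors $\delta_\alpha-\delta_r$, $\alpha<r$. We can take $\mathcal G=\{T\}$, where $T$ has arbitrarily large partition rank modulo $p$. As $\lambda\to\infty$, symmetric Poisson variables become uniform modulo $q$. Hence $\beta(aT/q,cn)$ tends to the probability that $T(x_1,\dots,x_{d-1},\cdot)\equiv0\bmod q$ for uniform $x_j$. This is at most the corresponding probability modulo $p$, which is the bias of $T$ over $\mathbb F_p$. For fixed $d$ and $p$, the bias tends to zero as the partition rank tends to infinity, uniformly in the dimensions (Janzer 2020; Milićević 2019). So (3.11) proves (d). ∎

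## 4. Applications

We verify the rank conditions by finding large diagonal tensors. Over any field, a diagonal tensor with $L$ non-zero entries has partition rank $L$ (Naslund 2020). By Lemma 5.1, large real partition rank survives small perturbations. Note also that $\mathrm{rk}_2=\infty$ forces $h_{[2]}\ne0$, and hence $\kappa\le2$.

### 4.1 Subgraph counts in inhomogeneous random graphs

Let $w:[0,1]^2\to(0,1)$ be symmetric and measurable. Join $i$ and $j$ if $X_{\{i,j\}}\le w(X_{\{i\}},X_{\{j\}})$, and denote the edge indicator by $E_{ij}$. Let $W$ count the copies of a connected graph $H$ with $d$ vertices. Up to centering and scaling, $g$ is the expected number of copies through a vertex, given its label. For the limit laws of $W$, see Féray, Méliot and Nikeghbali (2020) and Bhattacharya, Chatterjee and Janson (2023).

**Theorem 4.1.** *For every such $w$ and $H$, $\sup_x\mathbb P[W=x]=O(1/\sigma)$. Statements 1 and 2 of Theorem 3.1 hold if and only if $g$ is not lattice. If $g$ satisfies Cramér's condition, the bounds of Theorem 3.2 hold.*

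Constant $w$ gives $g=0$, and we recover the qualitative form of the theorem of Sah and Sawhney for $G(n,p)$. In a block model with two blocks, the local limit theorem holds only if $g=0$. If $g$ takes exactly three values $g_1,g_2,g_3$, it holds if and only if $(g_1-g_2)/(g_2-g_3)$ is irrational.

*Proof.* Fix $2\le k\le d$. We have $\eta_{[k]}=\sum_Fc_F\prod_{ij\in F}E_{ij}$, where $F$ ranges over graphs on $[k]$ and the $c_F$ are bounded non-negative functions of the vertex labels. Some connected $F_0$ is the restriction to $[k]$ of a copy of $H$ on $[d]$, and then $c_{F_0}>0$. Choose a point $(\bar c_F)$ in the support of the law of $(c_F)$ with $\bar c_{F_0}>0$.

Take $k$ classes of $L$ vertices $(j,\alpha)$. By repeated use of Jensen's inequality, there is positive probability that every transversal $k$-tuple has its coefficients within a prescribed distance of $(\bar c_F)$. Given the labels, there is positive probability that the edges on these vertices form exactly $L$ disjoint copies of $F_0$, one for each $\alpha$. The resulting tensor is then as close as we wish to
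$$\sum_{F\subset F_0}\bar c_F\prod_{ij\in F}\mathbf 1[\alpha_i=\alpha_j].$$
The connected $F$ contribute a positive multiple of the diagonal tensor. Each disconnected $F$ contributes partition rank at most one. Hence $\mathrm{rk}_k=\infty$. For $k=d$ the tensor is exactly the unit diagonal, so $\mathrm{rk}_d(p)=\infty$ for all $p$.

It remains to check (3.2). Fix $\lfloor n/d\rfloor$ vertex-disjoint copies of $H$ in the complete graph. For each of the $e_H$ edges of $H$, form a block from the corresponding edge variables of these copies. Apply the Cauchy–Schwarz inequality once for each block. A copy of $H$ survives the differencing only if it uses an edge of every block, and connectedness then makes it one of the fixed copies. These contribute i.i.d. symmetric terms $\prod(E_{ij}-E'_{ij})\in\{-1,0,1\}$, which are non-zero with positive probability. Thus $|\varphi(t)|^{2^{e_H}}\le\exp(-cn\nu(t))$, and (3.2) holds with $l=2$. ∎

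### 4.2 Cliques in dense random geometric graphs

Let $\Omega$ be a connected open subset of a Euclidean space, with diameter greater than $1$. Sample $n$ points independently from a density which is positive on $\Omega$ and zero elsewhere. Let $W$ count the $d$-sets of points whose pairwise distances are all at most $1$. This is an ordinary U-statistic, with no edge randomness to provide smoothing.

**Theorem 4.2.** *For every such density and every $d\ge2$, statements 1 and 2 of Theorem 3.1 hold.*

*Proof.* We have
$$\eta_{[k]}=c_k(x_1,\dots,x_k)\prod_{i<j\le k}\mathbf 1[|x_i-x_j|\le1],$$
with $c_k$ continuous and $c_d=1$. Since $\Omega$ is connected, the support of $g$ is an interval or a point, so $g$ is not lattice.

Choose $a,b\in\Omega$ at distance $1$, and put $v=b-a$. For $l\le L$ and small $\epsilon>0$, let $a_l=a+l\epsilon v$ and $b_l=b+l\epsilon v$. Then $|a_l-b_{l'}|=1$ only for $l=l'$. Also $c_k(a_l,b_l,\dots,b_l)>0$, because the remaining points may all lie close to $b_l$ and within distance $1$ of $a_l$.

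For $0<\theta\ll\epsilon$, form a tensor from $\eta_{[k]}$ as follows. In the first argument, take the differences between the points $a_l$ and $a_l-2\theta v$. In every other argument, take the differences between $b_l-\theta v$ and $b_l+\theta v$. A diagonal entry has exactly one non-zero term, and tends to $c_k(a_l,b_l,\dots,b_l)$ as $\theta\to0$. In an off-diagonal entry, $l_j\ne l_1$ for some $j$. Switching the $j$-th point then changes no indicator, so the entry tends to zero. For $k=d$ the tensor is exactly the unit diagonal.

All the distance inequalities are strict. These conclusions therefore persist for nearby configurations, which have positive probability. Taking differences does not increase the partition rank. Hence all the ranks $\mathrm{rk}_k$ and $\mathrm{rk}_d(p)$ are infinite, and Theorem 3.1 applies. ∎

## 5. Appendix

### 5.1 Partition rank

Let $T$ be a real tensor of order $k$. Choose vectors $v_{j,1},\dots,v_{j,R}$ in its $j$-th space for $j<k$, and $R^{k-1}$ vectors $v_{k,\alpha}$ in the last space. Evaluating $T$ on them gives a *restriction* of format $R\times\dots\times R\times R^{k-1}$. Grouping the first $k-1$ indices turns this into a square matrix, its *flattening*. Call $T$ *$R$-free* if some such flattening is non-singular. This is an open condition, both on $T$ and on the vectors.

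The proof of the next lemma uses the minimal-degree argument of Bik, Draisma and Eggermont (2019).

**Lemma 5.1.** *A tensor of partition rank greater than $k^kR^{2k-2}$ is $R$-free. An $R$-free tensor has partition rank at least $R$.*

*Proof.* For a tensor of partition rank one, every such flattening has rank at most $R^{k-2}$. This proves the second assertion.

Suppose that $T$ is not $R$-free, so that the determinant vanishes on all its restrictions. Let $F$ be a non-zero polynomial of least degree with this property. By minimality, there are a restriction $T_0$ and an entry $\alpha=(\alpha_1,\dots,\alpha_k)$ with $\partial_\alpha F(T_0)\ne0$. Replace $v_{j,\alpha_j}$ by $v_{j,\alpha_j}+t_jx_j$ for every $j$. The restriction becomes
$$T_0+\sum_{\emptyset\ne S\subset[k]}T_S(x_S)\prod_{j\in S}t_j,$$
where $T_S$ is multilinear in $x_S=(x_j)_{j\in S}$. The array $T_{[k]}$ has the entry $T(x_1,\dots,x_k)$ at $\alpha$, and zeros elsewhere.

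Apply $F$ and take the coefficient of $t_1\cdots t_k$. This gives
$$\sum_\pi F^{(|\pi|)}(T_0)\bigl[T_S(x_S):S\in\pi\bigr]=0,$$
where $\pi$ runs over the set partitions of $[k]$. The partition with one block contributes $\partial_\alpha F(T_0)\,T(x_1,\dots,x_k)$. In any other term, expand one argument $T_S$ in its $R^{2k-2}$ coordinates. This shows that the term has partition rank at most $R^{2k-2}$. There are at most $k^k$ partitions. ∎

### 5.2 Multilinear forms of symmetric Poisson variables

**Lemma 5.2.** *(a) Let $T$ have format $R\times\dots\times R\times R^{k-1}$, and let the singular values of its flattening lie in $[1/C_0,C_0]$. If $K=|z|\lambda^{k/2}$ satisfies $1\le K\le\lambda^{1/4}$, then $\beta(zT,\lambda)\le CK^{-R/(2k)}$, where $C$ depends only on $k,R,C_0$.*

*(b) Fix $c>0$ and an integer $N\ne0$. Let $Y_1,\dots,Y_d$ be independent and symmetric Poisson with parameter $cq^2$. If $\gcd(a,q)=1$ and $|t-a/q|\le q^{-2}$, then $\mathbb Ee(tNY_1\cdots Y_d)\le Cq^{-1/2}$.*

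*Proof.* For $\lambda$ bounded away from zero, a symmetric Poisson variable has atoms at most $C\lambda^{-1/2}$ and $L^p$ norm at most $C_p\lambda^{1/2}$.

(a) By these bounds, outside an event of probability $CK^{-R/(2k)}$,
$$K^{-1/(2k)}\le|Y_j|/\sqrt\lambda\le K^{1/(2k)}\qquad\text{for all }j<k.$$
The vector $\theta=zT(Y_1,\dots,Y_{k-1},\cdot)$ has length comparable to $|z|\prod_{j<k}|Y_j|$. Hence $\lambda|\theta|^2\ge cK$ and $|\theta|\le CK^{3/2}\lambda^{-1/2}\le CK^{-1/2}$. We may assume that $K$ is large. Integration over $Y_k$ and (1.1) then give at most $\exp(-4\lambda|\theta|^2)\le\exp(-cK)$.

(b) With $V=NY_1\cdots Y_{d-1}$, the expectation equals $\mathbb E\exp(-cq^2\nu(tV))$. Put $\epsilon=1/(2d)$. Outside an event of probability $C/q$, we have $0<|V|\le|N|q^{(d-1)(1+\epsilon)}$. By the divisor bound, each value in this range has probability at most $Cq^{-(d-1)+\epsilon}$.

As $v$ runs through $\lceil q/2\rceil$ consecutive integers, the points $tv$ are $1/(2q)$-separated modulo $1$. The sum of $\exp(-cq^2\nu(tv))$ over such a run is therefore bounded. The range is covered by $Cq^{(d-1)(1+\epsilon)-1}$ runs, so the total is at most $Cq^{d\epsilon-1}=Cq^{-1/2}$. ∎

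### 5.3 Moments of the projections

**Lemma 5.3.** *For $p\ge2$ and any finite family $\mathcal S$ of $k$-sets,*
$$\Bigl\|\sum_{S\in\mathcal S}h_S\Bigr\|_p\le C_{p,k}\,|\mathcal S|^{1/2}\|h_{[k]}\|_p .$$

*Proof.* By the inequalities of Burkholder and Minkowski, martingale differences satisfy $\|\sum D_i\|_p^2\le C_p\sum\|D_i\|_p^2$. Consider the members of $\mathcal S$ whose largest elements form a given set $T$, and group them by their next largest element $i$. The group sums are martingale differences for the filtration $\mathcal F_{[i]\cup T}$. Apply the inequality $k$ times, starting with $T=\emptyset$. ∎
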